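\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{INTERPOLATING SEQUENCES FOR BOUNDED DIRICHLET FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a sequence is interpolating for the bounded functions of the Dirichlet space if and only if the reciprocals of its hyperbolic nearest-neighbour distances are summable. This settles a problem for which Bishop gave sufficient conditions in 1994. The theorem extends to all Besov spaces $B_p$, $1<p<\infty$, on the unit ball. We also characterize the interpolating sequences for the multipliers of $BMOA$, of the Bloch space and of every $Q_s$ space.
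\end{abstract}
\maketitle

\section{INTRODUCTION}

\subsection{Multipliers of the Dirichlet space}
Let $X$ be a space of bounded holomorphic functions on the unit disk $\DD$, or on the unit ball $\BB$ of $\mathbb{C}^d$. Throughout, $Z=\{z_n\}$ is an infinite sequence of distinct points. We call $Z$ \textit{interpolating for $X$} if for each $w\in\ell^\infty$ some $f\in X$ satisfies $f(z_n)=w_n$ for all $n$. A bounded linear map $\ell^\infty\to X$ that produces such an $f$ is a \textit{linear operator of interpolation}.

Write $\beta$ for the hyperbolic metric, and put
$$\omega(z)=1+\beta(0,z),\qquad L_n=\inf_{j\neq n}\beta(z_n,z_j).$$
The sequence is \textit{separated} if $\inf L_n>0$. For an arc $I$ of the unit circle with normalized length $|I|$, let $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\}$. A sequence in $\DD$ is \textit{$\alpha$-Carleson} if
\begin{equation}
\sum_{z_n\in S(I)}(1-|z_n|)^\alpha\le C|I|^\alpha\quad\text{for all arcs } I. \tag{C$_\alpha$}
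\end{equation}
By Carleson's theorem \cite{Carleson}, the interpolating sequences for $H^\infty(\DD)$ are the separated $1$-Carleson sequences.

The Dirichlet space $\cD$ consists of the holomorphic functions on $\DD$ with $\int_\DD|f'|^2\,dA<\infty$. Interpolation by its multiplier algebra $\Mult(\cD)$ was studied by Axler \cite{Axler}, Bishop \cite{Bishop} and Marshall--Sundberg \cite{MS}. A sequence is interpolating for $\Mult(\cD)$ exactly when $\sum\omega(z_n)^{-1}\delta_{z_n}$ is a Carleson measure for $\cD$ and the sequence is \textit{weakly separated}, meaning that for some $\epsilon\in(0,1]$
\begin{equation}
L_n\ge\epsilon\,\omega(z_n)\quad\text{for all } n. \tag{WS}
\end{equation}
B{\o}e \cite{Boe} extended this to the Besov spaces of the disk. Arcozzi, Rochberg and Sawyer \cite{ARSmemoir} studied Besov spaces of the ball, and Aleman, Hartz, McCarthy and Richter \cite{AHMR} treated all complete Pick spaces. The related \textit{onto interpolation} problem asks when the restrictions of $\cD$ to $Z$ include every $w$ with $\sum|w_n|^2/\omega(z_n)<\infty$. It was studied in \cite{Bishop} and \cite{ARSonto}, and Chalmoukis \cite{Chalmoukis} solved it in terms of condenser capacities when $\sum1/\omega(z_n)<\infty$.

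\subsection{Bounded functions with finite Dirichlet integral}
Between $\Mult(\cD)$ and $H^\infty$ lies the conformally invariant algebra $\cD\cap H^\infty$. Bishop \cite{Bishop} took up its interpolation problem and gave sufficient conditions. To our knowledge, no characterization has been found since.

\begin{question}\label{question}
\textit{Which sequences are interpolating for $\cD\cap H^\infty$?}
\end{question}

The answer is known for several larger invariant algebras. Sundberg and Wolff \cite{SW} showed that the interpolating sequences for $VMOA\cap H^\infty$ are the thin sequences. For $s>0$, let $Q_s$ be the space of holomorphic functions on $\DD$ such that
$$\sup_I\frac1{|I|^s}\int_{S(I)}|f'(z)|^2(1-|z|)^s\,dA(z)<\infty .$$
Then $Q_1=BMOA$, and $Q_s$ is the Bloch space when $s>1$; see \cite{XiaoBook}.

\begin{theorem}[Nicolau and Xiao \cite{NX}]\label{NX}
Let $0<s<1$. A sequence in $\DD$ is interpolating for $Q_s\cap H^\infty$ if and only if it is separated and $s$-Carleson.
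\end{theorem}

Yuan--Tong \cite{YT} and Qian--Ye \cite{QY} extended Theorem \ref{NX} to spaces $F(p,p-2,s)\cap H^\infty$, again with $0<s<1$. The endpoint $s=0$ of these scales gives $\cD$ and the Besov spaces $B_p$. No infinite sequence is $0$-Carleson, so a condition of another kind is needed there.

\subsection{Main results}
The Besov spaces of the ball are defined in subsection \ref{besov}. When $d=1$, $B_p$ consists of the holomorphic functions with $\int_\DD|f'|^p(1-|z|)^{p-2}dA<\infty$, so that $B_2=\cD$.

\begin{theorem}\label{main}
Let $d\ge1$, $1<p<\infty$ and $Z\subset\BB$. The following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is interpolating for $B_p\cap H^\infty$;
\item[(ii)] for each $w\in\ell^\infty$ there is $f\in B_p$, not necessarily bounded, such that $f(z_n)=w_n$ for all $n$;
\item[(iii)] $\sum_n L_n^{1-p}<\infty$.
\end{itemize}
If they hold, there is a linear operator of interpolation $\ell^\infty\to B_p\cap H^\infty$.
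\end{theorem}

The answer to Question \ref{question} is therefore
$$\sum_n\frac1{\inf_{j\ne n}\beta(z_n,z_j)}<\infty .$$
No capacity or Carleson measure appears, the condition is the same in every dimension, and each point is compared only with its nearest neighbour.

The construction behind Theorem \ref{main} also describes the interpolating sequences for the multipliers of $Q_s$.

\begin{theorem}\label{mult}
Let $s>0$. A sequence in $\DD$ is interpolating for $\Mult(Q_s)$ if and only if it satisfies \textup{(WS)} and is $\alpha$-Carleson for some $\alpha\in(0,s)$. In that case it has a linear operator of interpolation. For $s\ge1$, that is, for the multipliers of $BMOA$ and of the Bloch space, \textup{(WS)} alone is necessary and sufficient.
\end{theorem}

Section \ref{construction} contains the construction. Its building blocks are discrete versions of the logarithmic cut-off functions in \cite{Bishop,MS,Boe}. As in \cite{Boe,ARSonto}, we correct the interpolant one point at a time, in order of increasing modulus. Each correction here is nearly a convex combination, which keeps the result bounded; the mechanism resembles the damping in Jones's formula \cite{Jones}. We prove Theorem \ref{main} in Section \ref{char}. Necessity begins with an average over signs, in the tradition of Drury \cite{Drury}, and continues with a stopping argument along radii. Theorem \ref{mult} is proved in Section \ref{ws}.

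\section{PRELIMINARIES}

We write $A\lesssim B$ when $A\le CB$ for a constant $C$ independent of the running variables. Standard facts about the ball are taken from \cite{Zhu}.

\subsection{Hyperbolic geometry}
We normalize the hyperbolic (Bergman) metric by
\begin{equation}\label{cosh}
\cosh^2\frac{\beta(z,w)}2=\frac{|1-\langle z,w\rangle|^2}{(1-|z|^2)(1-|w|^2)} .
\end{equation}
Radii are geodesics, with length element $2\,dr/(1-r^2)$, and $\beta(0,z)=\log\frac{1+|z|}{1-|z|}$. Let $\Delta(z,\rho)$ be the open hyperbolic ball of radius $\rho$ about $z$, and let $d\lambda=(1-|z|^2)^{-d-1}dv$ be the invariant measure. Set
$$K_{\mu,\nu}(a,z)=\frac{(1-|a|)^\mu(1-|z|)^\nu}{|1-\langle z,a\rangle|^{\mu+\nu}} .$$
The Forelli--Rudin estimate \cite[Theorem 1.12]{Zhu} gives
\begin{equation}\label{FR}
\sup_{a\in\BB}\int_\BB K_{\mu,\nu}(a,z)\,d\lambda(z)<\infty\qquad(\mu>0,\ \nu>d).
\end{equation}
The kernel $K_{\mu,\nu}(a,z)$ changes by a bounded factor when $a$ moves a bounded hyperbolic distance. Comparing a sum with an integral over disjoint balls, we obtain for every separated set $A$
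\begin{equation}\label{FRsum}
\sup_{z\in\BB}\sum_{a\in A}K_{\mu,\nu}(a,z)<\infty\qquad(\mu>d,\ \nu>0).
\end{equation}

The next lemma measures how quickly two radii approach each other on their way to the origin.

\begin{lemma}\label{merge}
For $z,w\in\BB$ and $0<r\le1$,
$$\sinh^2\frac{\beta(rz,rw)}2\le\exp\big(\beta(z,w)-\beta(w,rw)\big).$$
\end{lemma}
\begin{proof}
Put $v=w-z$. Expanding, we find that
$$q(z,w):=|1-\langle z,w\rangle|^2-(1-|z|^2)(1-|w|^2)=(1-|z|^2)|v|^2+|\langle z,v\rangle|^2 .$$
Hence $q(rz,rw)\le\frac{1-r^2|z|^2}{1-|z|^2}\,q(z,w)$, and \eqref{cosh} yields
$$\sinh^2\frac{\beta(rz,rw)}2\le\frac{1-|w|^2}{1-r^2|w|^2}\,\sinh^2\frac{\beta(z,w)}2 .$$
The fraction on the right equals $e^{-\beta(w,rw)}\big(\frac{1+|w|}{1+r|w|}\big)^2$, which is at most $4e^{-\beta(w,rw)}$. Finally, $\sinh^2(x/2)\le e^x/4$ for $x\ge0$.
\end{proof}

\subsection{Besov spaces}\label{besov}
For a holomorphic function $F$ on $\BB$, scalar or $\ell^2$-valued, put
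$$|D^jF(z)|=\sup_{|v|=1}\Big\|\frac{d^j}{d\xi^j}F(z+\xi v)\Big|_{\xi=0}\Big\| .$$
This is comparable to the sum of the norms of the partial derivatives of order $j$. Fix an integer $m$ with $mp>d$, and let
$$\|F\|_{B_p}=\sum_{j<m}|D^jF(0)|+\Big(\int_\BB\big((1-|z|)^m|D^mF(z)|\big)^p\,d\lambda(z)\Big)^{1/p}.$$
The scalar functions of finite norm form $B_p$, and the $\ell^2$-valued ones form $B_p(\ell^2)$.

We use the following facts; see \cite[Chapters 2, 3 and 6]{Zhu}. The space $B_p$ is complete, does not depend on $m$, and is invariant under multiplication by polynomials. It embeds continuously in the little Bloch space. Consequently, for $F\in B_p$ and $j\ge1$,
\begin{gather}
\|F(z)-F(w)\|\lesssim\|F\|_{B_p}\,\beta(z,w),\qquad (1-|z|)^j|D^jF(z)|\lesssim\|F\|_{B_p},\label{lip}\\
(1-|z|)^j|D^jF(z)|\to0\quad\text{as }|z|\to1.\label{little}
\end{gather}
These statements persist for $F\in B_p(\ell^2)$. For \eqref{lip}, pair $F$ with unit vectors of $\ell^2$. For \eqref{little}, approximate $F$ in norm by its projections onto finitely many coordinates and apply \eqref{lip}.

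Since $|D^mF|^p$ is plurisubharmonic, the function $U(z)=(1-|z|)^m|D^mF(z)|$ satisfies
\begin{equation}\label{submean}
U(z)^p\le C_\rho\int_{\Delta(z,\rho)}U^p\,d\lambda\qquad(z\in\BB,\ \rho>0).
\end{equation}

\subsection{Multipliers of $Q_s$}
For $f$ holomorphic on $\DD$ and $s>0$, define
$$[f]_s^2=\sup_I\frac{\log^2(e/|I|)}{|I|^s}\int_{S(I)}|f'(z)|^2(1-|z|)^s\,dA(z).$$

\begin{theorem}\label{multchar}
A holomorphic function $f$ belongs to $\Mult(Q_s)$ if and only if $\|f\|_\infty+[f]_s<\infty$.
\end{theorem}

For $s=1$ see \cite{Stegenga,OF}, and for $0<s<1$ see \cite{XiaoAdv,PP}. For $s>1$, the condition $[f]_s<\infty$ amounts to the boundedness of $\omega(z)(1-|z|)|f'(z)|$, and the theorem is the description of the Bloch multipliers in \cite{BS}.

We give $\Mult(Q_s)$ the complete norm $\|f\|_\infty+[f]_s$. This algebra contains the polynomials, and $[f]_{s'}\le[f]_s$ when $s'\ge s$. By subharmonicity, $(1-|z|)|f'(z)|\lesssim[f]_s/\omega(z)$ for every $s>0$. Integrating along a geodesic gives
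\begin{equation}\label{loglip}
|f(z)-f(w)|\lesssim\eta\,[f]_s\qquad\text{whenever }\beta(z,w)\le\eta\,\omega(z)\text{ and }\eta\le\tfrac12 .
\end{equation}

\subsection{Finite modifications}
\begin{lemma}\label{finite}
Let $X$ be $B_p\cap H^\infty$ or $\Mult(Q_s)$, and suppose $|z_n|\to1$. If a cofinite subsequence of $Z$ has a linear operator of interpolation into $X$, then so does $Z$.
\end{lemma}
\begin{proof}
It is enough to add one point $y$ to a sequence $\{z_n\}$ that has such an operator $\Lambda$. Use superscripts for coordinates. Since $\inf|z_n-y|>0$, there are $g_1,\dots,g_d\in X$ with $g_i(z_n)=\overline{(z_n^i-y^i)}/|z_n-y|^2$. Then
$$g(z)=1-\sum_i(z^i-y^i)g_i(z)$$
belongs to $X$, vanishes at every $z_n$ and equals $1$ at $y$. The operator $(w,c)\mapsto\Lambda w+(c-\Lambda w(y))g$ interpolates on the enlarged sequence.
\end{proof}

\section{A linear operator of interpolation}\label{construction}

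\subsection{Building blocks}
In this section we assume that $\frac12<|z_1|\le|z_2|\le\cdots$. Write
$$\zeta_n=\frac{z_n}{|z_n|},\qquad t_n=\log\frac{|z_n|}{1-|z_n|}.$$

\begin{definition}
A sequence of integers $\{\ell_n\}$ is \textit{admissible} for $Z$ if
$$1\le\ell_n\le\min(t_n,L_n/4)\quad\text{for all } n.$$
\end{definition}

Given admissible integers, we place $\ell_n$ points on the radius through $z_n$:
$$a_{n,k}=\frac{e^{t_n-k}}{1+e^{t_n-k}}\,\zeta_n,\qquad 0\le k<\ell_n .$$
Thus $a_{n,0}=z_n$. The point nearest the origin will be called $b_n=a_{n,\ell_n-1}$.

Since $\beta(0,a_{n,k})=\log(1+2e^{t_n-k})$ and $t_n-k\ge0$, we have
$$\tfrac23|k-k'|\le\beta(a_{n,k},a_{n,k'})\le|k-k'|.$$
For $j\neq n$ it follows that $\beta(a_{n,k},a_{j,k'})\ge\beta(z_n,z_j)-\ell_n-\ell_j\ge2$. The set $A$ of all the points $a_{n,k}$ is therefore $\frac23$-separated. For $a=a_{n,k}$, put $c_a=1/\ell_n$.

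Let $N=d+1$, and define
$$\kappa_a(z)=\Big(\frac{1-|a|}{1-\langle z,a\rangle}\Big)^N,\qquad h_n=\frac1{\ell_n}\sum_{k<\ell_n}\kappa_{a_{n,k}},\qquad E_n=\frac{|\kappa_{b_n}|}{\ell_n}.$$
Note that $|\kappa_a|\le1$ and $|h_n|\le1$. The function $h_n$ is nearly real-valued, in the following sense.

\begin{lemma}\label{real}
There are functions $x_n:\BB\to[0,1]$ and a constant $C_0=C_0(d)$ such that
$$|h_n-x_n|\le C_0E_n\ \text{ on }\BB,\qquad x_n(z_n)=1,\qquad x_n(z_j)=0\ \text{ for } j<n.$$
\end{lemma}
\begin{proof}
Fix $z$ and put $u_k=e^{t_n-k}(1-\langle z,\zeta_n\rangle)$. Then $\operatorname{Re}u_k>0$ and
$$\kappa_{a_{n,k}}(z)=(1+u_k)^{-N}.$$
Let $x_n(z)$ be the proportion of the indices $0\le k<\ell_n$ for which $|u_k|\le1$.

For $\operatorname{Re}u>0$ we have $|(1+u)^{-N}-1|\le N|u|$ and $|1+u|^{-N}\le|u|^{-N}$. Apply the first bound when $|u_k|\le1$ and the second when $|u_k|>1$. Summing two geometric series gives
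$$|h_n(z)-x_n(z)|\le(2N+2)/\ell_n .$$
If $|u_{\ell_n-1}|\le1$, then $|\kappa_{b_n}(z)|\ge2^{-N}$, and the required estimate follows. If $|u_{\ell_n-1}|>1$, then $x_n(z)=0$ and
$$\ell_n|h_n(z)|\le2|u_{\ell_n-1}|^{-N}\le2^{N+1}|\kappa_{b_n}(z)| .$$
So $C_0=(N+1)2^{N+1}$ works in both cases.

At $z=z_n$ we have $u_0=|z_n|<1$, whence $x_n(z_n)=1$. At $z=z_j$ with $j<n$, we use $|z_j|\le|z_n|$ and \eqref{cosh} to obtain
$$|1+u_0|=\frac{|1-\langle z_j,z_n\rangle|}{1-|z_n|}\ge\cosh\frac{\beta(z_j,z_n)}2\ge\tfrac12e^{2\ell_n}.$$
Hence $|u_0|\ge\frac12e^{2\ell_n}-1>e^{\ell_n-1}$. This makes $|u_k|>1$ for all $k<\ell_n$, so $x_n(z_j)=0$.
\end{proof}

Raising $h_n$ to a power puts its values in a fixed Stolz region with vertex $0$, except where they are very small.

\begin{lemma}\label{stolz}
For each integer $M\ge1$ there is $C_1=C_1(d,M)$ such that $\chi_n=h_n^M$ satisfies
$$|1-\chi_n|+\tfrac12|\chi_n|\le1+C_1E_n^M\quad\text{on }\BB.$$
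\end{lemma}
\begin{proof}
Choose $\theta>0$ with $(1+\theta)^M\le4/3$. At a point where $C_0E_n\le\theta x_n$, we can write $\chi_n=x_n^M(1+\eta)$ with $|\eta|\le1/3$. There
$$|1-\chi_n|+\tfrac12|\chi_n|\le\big(1-x_n^M+\tfrac13x_n^M\big)+\tfrac23x_n^M=1 .$$
At every other point $|h_n|\le C_0(1+1/\theta)E_n$, and we use $|1-\chi_n|+\frac12|\chi_n|\le1+\frac32|h_n|^M$.
\end{proof}

\subsection{The recursion}
\begin{lemma}\label{rec}
Let $w_n,\gamma_n\in\mathbb{C}$ and $\eta_n\ge0$ satisfy $|w_n|\le1$ and $|1-\gamma_n|+\frac12|\gamma_n|\le1+\eta_n$. Define $g_0=0$ and $g_n=(1-\gamma_n)g_{n-1}+\gamma_nw_n$. Then
$$|g_n|\le2\exp(\eta_1+\dots+\eta_n).$$
\end{lemma}
\begin{proof}
If $|g_{n-1}|\le2R$ with $R\ge1$, then
$$|g_n|\le2R\big(|1-\gamma_n|+\tfrac12|\gamma_n|\big)\le2Re^{\eta_n}.$$
The claim follows by induction.
\end{proof}

The derivatives of our interpolants will be controlled by the functions
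$$G_j(z)=\sum_{a\in A}c_aK_{N,j}(a,z),\qquad j\ge1,$$
which are bounded by \eqref{FRsum}.

\begin{proposition}\label{key}
For each integer $M\ge1$ there is $\delta=\delta(d,M)>0$ with the following property. Suppose that $\{\ell_n\}$ is admissible for $Z$ and that
\begin{equation}\label{small}
\sup_{z\in\BB}\sum_nE_n(z)^M\le\delta .
\end{equation}
Then there is a linear operator of interpolation $\Lambda:\ell^\infty\to H^\infty$ such that, for every integer $m\ge1$,
\begin{equation}\label{deriv}
(1-|z|)^m|D^m(\Lambda w)(z)|\le C(d,M,m)\,\|w\|_\infty\sum_{j=1}^mG_j(z)^{m/j}\qquad(z\in\BB).
\end{equation}
\end{proposition}

\begin{proof}
Take $\delta$ so small that
$$2e^{C_1\delta}\le3\qquad\text{and}\qquad 4MC_0\delta^{1/M}+4C_0^M\delta\le\tfrac12 .$$
Given $w$ with $\|w\|_\infty\le1$, define holomorphic functions by
\begin{equation}\label{fn}
f_0=0,\qquad f_n=(1-\chi_n)f_{n-1}+\chi_nw_n .
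\end{equation}
Lemmas \ref{stolz} and \ref{rec} show that $|f_n|\le3$ on $\BB$. Therefore
\begin{equation}\label{incr}
|f_n-f_{n-1}|=|\chi_n|\,|w_n-f_{n-1}|\le4|\chi_n| .
\end{equation}
We have $\sum_n|\chi_n(z)|\le(1-|z|)^{-N}\sum_{a\in A}(1-|a|)^N$, and the last sum is finite by \eqref{FRsum} at $z=0$. So $f_n$ converges locally uniformly to a function $Tw$. The recursion is linear in $w$, so it defines a linear operator $T:\ell^\infty\to H^\infty$ of norm at most $3$.

Next we estimate the values on $Z$. By Lemma \ref{real} and \eqref{small},
$$|1-\chi_n(z_n)|\le M|1-h_n(z_n)|\le MC_0\delta^{1/M}.$$
Since $f_n-w_n=(1-\chi_n)(f_{n-1}-w_n)$, this gives $|f_n(z_n)-w_n|\le4MC_0\delta^{1/M}$. For $j>n$ we have $x_j(z_n)=0$, so $|\chi_j(z_n)|\le C_0^ME_j(z_n)^M$. By \eqref{incr} and \eqref{small},
$$|Tw(z_n)-f_n(z_n)|\le4C_0^M\delta .$$
Altogether, $|Tw(z_n)-w_n|\le\frac12$. If $R:H^\infty\to\ell^\infty$ denotes restriction to $Z$, then $\|RT-I\|\le\frac12$. Hence $\Lambda=T(RT)^{-1}$ is a linear operator of interpolation, and it suffices to prove \eqref{deriv} for $T$.

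Fix $z\in\BB$, a unit vector $v$ and $m\ge1$. Differentiating $\kappa_a$ gives
$$(1-|z|)^j\sum_n|D^jh_n(z)|\le C_2G_j(z),\qquad 1\le j\le m,$$
where $C_2=C_2(d,m)\ge1$. Put
$$\Gamma=\frac{C_2}{1-|z|}\max_{1\le j\le m}G_j(z)^{1/j},$$
so that $\sum_n|D^jh_n(z)|\le\Gamma^j$ for $1\le j\le m$.

Let $P_n(\xi)$ be the Taylor polynomial of degree $m$ of $\xi\mapsto h_n(z+\xi v)$ at $0$. For $|\xi|\le1/\Gamma$,
$$\sum_n|P_n(\xi)-h_n(z)|\le\sum_{j=1}^m\frac1{j!}\le2 .$$
In particular $|P_n(\xi)|\le3$, and so
$$\sum_n|P_n(\xi)^M-\chi_n(z)|\le2M3^{M-1}.$$
Run the recursion \eqref{fn} with $P_n(\xi)^M$ in place of $\chi_n$, and call the resulting polynomials $g_n(\xi)$. By Lemma \ref{stolz}, we may apply Lemma \ref{rec} with
$$\eta_n=C_1E_n(z)^M+\tfrac32|P_n(\xi)^M-\chi_n(z)|.$$
It gives $|g_n(\xi)|\le3\exp(M3^M)$ for $|\xi|\le1/\Gamma$.

The functions $g_n(\xi)$ and $f_n(z+\xi v)$ have the same derivatives at $\xi=0$ up to order $m$. Cauchy's estimate for $g_n$ therefore yields
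$$|D^mf_n(z)|\le3\exp(M3^M)\,m!\,\Gamma^m .$$
Letting $n\to\infty$ proves \eqref{deriv} for $T$.
\end{proof}

\section{A characterization of $B_p\cap H^\infty$-interpolating sequences}\label{char}

In Theorem \ref{main}, (i) obviously implies (ii). We prove the two remaining implications.

\subsection{Sufficiency}
\begin{proof}[Proof of Theorem \ref{main}, \textup{(iii)}$\Rightarrow$\textup{(i)}]
Condition (iii) forces $L_n>0$ and $L_n\to\infty$. Thus $Z$ is separated and $|z_n|\to1$, and we may order it by nondecreasing modulus. For large $n$,
$$L_n\le\beta(z_n,z_1)\le2\beta(0,z_n)\le2(t_n+\log3)\le4t_n .$$
Hence the integers $\ell_n=\lfloor L_n/4\rfloor$ are admissible for the tail $\{z_n\}_{n\ge n_0}$ once $n_0$ is large.

Choose an integer $M\ge p-1$. Since $E_n\le1/\ell_n\le1$,
$$\sum_{n\ge n_0}E_n^M\le\sum_{n\ge n_0}\ell_n^{1-p},$$
and \eqref{small} holds after increasing $n_0$. Let $\Lambda$ be the operator that Proposition \ref{key} provides for this tail. Observe that
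$$\sum_{a\in A}c_a^p=\sum_{n\ge n_0}\ell_n^{1-p}<\infty .$$

Let $m$ be the integer in the definition of $B_p$. Fix $1\le j\le m$, put $q=mp/j$, and let $q'$ be the conjugate exponent. Then $q\ge p$ and $jq>d$, so we can pick $\nu$ with $0<\nu<j-d/q$. Because $K_{N,j}=K_{d,\nu}K_{1,j-\nu}$, H\"older's inequality gives
$$G_j(z)^q\le\Big(\sum_{a\in A}K_{dq',\nu q'}(a,z)\Big)^{q/q'}\sum_{a\in A}c_a^q\,K_{q,(j-\nu)q}(a,z).$$
The first factor is bounded, by \eqref{FRsum}. Since $(j-\nu)q>d$, estimate \eqref{FR} shows that
$$\int_\BB G_j^{mp/j}\,d\lambda\lesssim\sum_{a\in A}c_a^q\le\sum_{a\in A}c_a^p<\infty .$$

By \eqref{deriv}, and by Cauchy's estimates for the derivatives at the origin, $\Lambda$ maps $\ell^\infty$ boundedly into $B_p\cap H^\infty$. Lemma \ref{finite} restores the points $z_1,\dots,z_{n_0-1}$.
\end{proof}

\subsection{Necessity}
We first encode all the interpolation problems in a single vector-valued function. Let $\{\ee_n\}$ be the standard basis of $\ell^2$.

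\begin{lemma}\label{vector}
If \textup{(ii)} holds, there is $F\in B_p(\ell^2)$ with $F(z_n)=\ee_n$ for all $n$.
\end{lemma}
\begin{proof}
The functions in $B_p$ that are bounded on $Z$ form a Banach space under the norm $\|f\|_{B_p}+\sup_n|f(z_n)|$. Restriction maps this space onto $\ell^\infty$. By the open mapping theorem there is a constant $C$ such that, for every $J$ and every $\xi\in\{-1,1\}^J$, some $f_\xi$ with $\|f_\xi\|_{B_p}\le C$ satisfies $f_\xi(z_n)=\xi_n$ for $n\le J$.

Let $\mathbb{E}$ denote the average over $\xi$, and put
$$F_J=\sum_{n\le J}\mathbb{E}(\xi_nf_\xi)\,\ee_n .$$
Then $F_J(z_n)=\ee_n$ for $n\le J$. Khintchine's inequality in $L^{p'}$ and duality give
$$\Big(\sum_{n\le J}|\mathbb{E}(\xi_nY)|^2\Big)^{1/2}\le C_p\big(\mathbb{E}|Y|^p\big)^{1/p}$$
for every function $Y$ of $\xi$. Applying this pointwise to the partial derivatives of $f_\xi$, we find that $\sup_J\|F_J\|_{B_p}<\infty$.

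By \eqref{lip}, the $F_J$ are locally uniformly bounded in the norm of $\ell^2$. Along a subsequence, each coordinate of $F_J$ converges locally uniformly. Fatou's lemma shows that the limit $F$ is a locally bounded, hence holomorphic, $\ell^2$-valued function, and that it belongs to $B_p(\ell^2)$.
\end{proof}

We also need a counting lemma, which is valid in any metric space.

\begin{lemma}\label{count}
Suppose that $\tau_n\in(0,\infty]$ and $\min(\tau_n,\tau_j)\le\beta(z_n,z_j)$ whenever $n\ne j$. Then, for every $q>0$,
$$\sum_nL_n^{-q}\le2^{q+1}\sum_n\tau_n^{-q}.$$
\end{lemma}
\begin{proof}
Fix $x>0$, and consider the indices $n$ with $L_n<x$ and $\tau_n\ge2x$. For each of them choose $\phi(n)\neq n$ with $\beta(z_n,z_{\phi(n)})<x$. The hypothesis forces $\tau_{\phi(n)}<x$.

The map $\phi$ is injective. Indeed, $\phi(n)=\phi(j)$ with $n\ne j$ would give $\beta(z_n,z_j)<2x\le\min(\tau_n,\tau_j)$. Consequently
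$$\#\{n:L_n<x\}\le2\,\#\{n:\tau_n<2x\}.$$
Multiply by $qx^{-q-1}$ and integrate over $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, \textup{(ii)}$\Rightarrow$\textup{(iii)}]
Let $F$ be given by Lemma \ref{vector}. We follow the radius from $z_n$ toward the origin for as long as $F$ stays close to $\ee_n$. Precisely, let $r_n$ be the least $r\in[0,1]$ such that $\|F(tz_n)-\ee_n\|\le\frac12$ for all $t\in[r,1]$, and put
$$\sigma_n=\{tz_n:r_n\le t\le1\}.$$
Values of $F$ on two different segments differ by at least $\sqrt2-1$. By \eqref{lip} there is $\rho>0$ such that
\begin{equation}\label{apart}
\beta(x,y)\ge\rho\qquad(x\in\sigma_n,\ y\in\sigma_j,\ n\ne j).
\end{equation}
In particular, $r_n=0$ for at most one index. For that index, if it exists, set $\tau_n=\infty$. For every other index the endpoint $y_n=r_nz_n$ satisfies $\|F(y_n)-F(z_n)\|=\frac12$, and we set $\tau_n=\beta(y_n,z_n)>0$. By \eqref{apart}, $|y_n|\to1$.

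We claim that
\begin{equation}\label{tausum}
\sum_n\tau_n^{1-p}<\infty .
\end{equation}
For large $n$, consider
$$g(r)=F(rz_n/|z_n|),\qquad P(r)=\sum_{j=0}^{m-1}\frac{(1-r)^j}{j!}\,g^{(j)}(r).$$
Then $P'(r)=(1-r)^{m-1}g^{(m)}(r)/(m-1)!$. By \eqref{little}, $\|P(r)-g(r)\|\le\frac18$ for $|y_n|\le r<1$ once $n$ is large. With $U(z)=(1-|z|)^m|D^mF(z)|$ and $d\sigma$ denoting hyperbolic length, we obtain
$$\frac14\le\|P(|z_n|)-P(|y_n|)\|\le\int_{\sigma_n}U\,d\sigma\le\tau_n^{1-1/p}\Big(\int_{\sigma_n}U^p\,d\sigma\Big)^{1/p}.$$
Let $V_n$ be the open $\rho/2$-neighbourhood of $\sigma_n$. A hyperbolic ball of radius $\rho/2$ meets $\sigma_n$ in length at most $\rho$. Hence \eqref{submean} and Fubini's theorem give
$$\tau_n^{1-p}\le4^p\int_{\sigma_n}U^p\,d\sigma\lesssim\int_{V_n}U^p\,d\lambda .$$
The sets $V_n$ are disjoint by \eqref{apart}, and $U\in L^p(\lambda)$. This proves \eqref{tausum}.

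It remains to compare $\tau_n$ with $L_n$. Take $n\neq j$, labelled so that $r_n\ge r_j$. Then $r_n>0$, and we have $r_nz_n=y_n\in\sigma_n$ and $r_nz_j\in\sigma_j$. Combining \eqref{apart} with Lemma \ref{merge}, applied to $z=z_j$ and $w=z_n$, we get
$$\sinh^2(\rho/2)\le\exp\big(\beta(z_n,z_j)-\tau_n\big).$$
Since also $\beta(z_n,z_j)\ge\rho$, there is a constant $C$, depending only on $\rho$, such that
$$\min(\tau_n,\tau_j)\le C\beta(z_n,z_j)\qquad(n\ne j).$$
Apply Lemma \ref{count} to the numbers $\tau_n/C$ with $q=p-1$. Together with \eqref{tausum}, it gives (iii).
\end{proof}

\subsection{Some consequences}
Every sequence satisfies $L_n\lesssim\omega(z_n)$, and (WS) is the reverse inequality. Theorem \ref{main} thus has the following corollary.

\begin{corollary}\label{SS}
Every interpolating sequence for $B_p\cap H^\infty$ satisfies
$$\sum_n\omega(z_n)^{1-p}<\infty.$$
For sequences that satisfy \textup{(WS)}, this condition is also sufficient.
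\end{corollary}

When $d=1$ and $p=2$, this is the Shapiro--Shields condition \cite{ShapiroShields} for a zero set of $\cD$. In \cite{ARSonto} there is a weakly separated sequence that meets this condition but is not onto interpolating for $\cD$. By Corollary \ref{SS}, that sequence is nevertheless interpolating for $\cD\cap H^\infty$. Weak separation is not necessary either.

\begin{exmp}
Let $z_n=1-\exp(-n^\gamma)\in\DD$ with $\gamma>1$. Then $L_n$ is comparable to $n^{\gamma-1}$ and $\omega(z_n)$ is comparable to $n^\gamma$, so (WS) always fails. The sequence is interpolating for $B_p\cap H^\infty$ exactly when $\gamma>p/(p-1)$. For $\cD\cap H^\infty$ the condition is $\gamma>2$, while the Shapiro--Shields condition holds for all $\gamma>1$.
\end{exmp}

\section{When is (WS) sufficient?}\label{ws}

We now work in the disk, so that $d=1$ and $N=2$. For $k\ge0$, let
$$\mathcal{R}_k=\{z:e^{-k-1}<1-|z|\le e^{-k}\}.$$
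The last assertion of Theorem \ref{mult} follows from the first one and the next lemma.

\begin{lemma}\label{auto}
A sequence that satisfies \textup{(WS)} with constant $\epsilon\le1$ is $\alpha$-Carleson for every $\alpha>1-\epsilon/2$.
\end{lemma}
\begin{proof}
Two points $z_n\neq z_j$ in $\mathcal{R}_k$ satisfy $\beta(z_n,z_j)\ge\epsilon k$. By \eqref{cosh},
$$|1-\bar z_nz_j|\gtrsim e^{-k(1-\epsilon/2)}.$$
For large $k$, their arguments must then differ by at least a constant multiple of $e^{-k(1-\epsilon/2)}$. The remaining annuli contain only finitely many points of $Z$. Hence
$$\#(Z\cap S(I)\cap\mathcal{R}_k)\lesssim1+|I|e^{k(1-\epsilon/2)} .$$
Multiply by $e^{-k\alpha}$ and sum over the $k$ with $e^{-k-1}<|I|$. The result is at most a constant times $|I|^\alpha+|I|^{\alpha+\epsilon/2}$.
\end{proof}

\subsection{Necessity}
\begin{proof}[Proof of necessity in Theorem \ref{mult}]
Let $Z$ be interpolating for $\Mult(Q_s)$. By the open mapping theorem, all data in the unit ball of $\ell^\infty$ are interpolated by functions of norm at most some $C_Z$. Choosing data equal to $1$ at $z_n$ and $0$ elsewhere, and applying \eqref{loglip}, we obtain (WS) with some $\epsilon\in(0,1]$. If $s\ge1$, Lemma \ref{auto} finishes the proof. Assume from now on that $s<1$.

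Let $0<\eta<\epsilon/8$, and let $y_n$ be the point of the segment $[0,z_n]$ with
$$1-|y_n|=(1-|z_n|)^{1-\eta}.$$
Then $\beta(y_n,z_n)\le2\eta\,\omega(z_n)$. By (WS), the segments $[y_n,z_n]$ are at hyperbolic distance at least $\epsilon/2$ from one another.

By \eqref{loglip}, we can fix $\eta$ so small that $|f(y_n)-f(z_n)|\le\frac12$ for all $n$ whenever $f$ has norm at most $C_Z$. Thus all data in the unit ball of $\ell^\infty$ can be matched on $\{y_n\}$ to within $\frac12$ by a function of norm at most $C_Z$. Iterating on the error shows that $\{y_n\}$ is interpolating for $\Mult(Q_s)$. Since $\Mult(Q_s)\subset Q_s\cap H^\infty$, Theorem \ref{NX} shows that $\{y_n\}$ is $s$-Carleson.

Put $\alpha=s(1-\eta)$ and fix an arc $I$. The points $z_n\in S(I)$ for which $y_n\in S(I)$ contribute
$$\sum(1-|z_n|)^\alpha=\sum(1-|y_n|)^s\lesssim|I|^s\le|I|^\alpha .$$
For any other $z_n\in S(I)$, the segment $[y_n,z_n]$ meets the inner side $\{(1-|I|)\zeta:\zeta\in I\}$ of the box. This side has hyperbolic length at most $4\pi$, so there are boundedly many such $n$. Each of them contributes at most $|I|^\alpha$. Hence $Z$ is $\alpha$-Carleson.
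\end{proof}

\subsection{Sufficiency}
\begin{proof}[Proof of sufficiency in Theorem \ref{mult}]
For $s>1$ we have $[f]_s\le[f]_1$. In view of Lemma \ref{auto}, we may therefore assume that $0<\alpha<s\le1$. Order $Z$ by nondecreasing modulus. Put $\theta=\epsilon/4$, and choose $0<\eta\le\epsilon/4$ so small that
\begin{equation}\label{eta}
(1+\theta)\big(s(1-\eta)-\alpha\big)\ge s-\alpha .
\end{equation}
Since $t_n\le\beta(0,z_n)$, condition (WS) shows that $\ell_n=\lfloor\eta t_n\rfloor$ is admissible for the tail $\{z_n\}_{n\ge n_0}$ when $n_0$ is large. Moreover,
\begin{equation}\label{ca}
c_a\lesssim\frac1{\log\big(e/(1-|a|)\big)}\qquad(a\in A),
\end{equation}
with a constant independent of $n_0$.

We check \eqref{small} with $M=2$. Since $A$ is $\frac23$-separated, a sector of opening $e^{-k}$ contains boundedly many points of $A\cap\mathcal{R}_k$. Summing over such sectors gives
$$\sum_{a\in A\cap\mathcal{R}_k}|\kappa_a(z)|\lesssim\sum_{i\ge0}(1+i)^{-2}\lesssim1,$$
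uniformly in $k$, $z$ and $n_0$. The set $A$ lies in $\bigcup_{k\ge k_0}\mathcal{R}_k$, where $k_0\to\infty$ as $n_0\to\infty$. By \eqref{ca},
$$\sum_{n\ge n_0}E_n(z)^2\le\sum_{a\in A}c_a^2|\kappa_a(z)|\lesssim\sum_{k\ge k_0}k^{-2}.$$
We fix $n_0$ so that this is at most $\delta(1,2)$, and let $\Lambda$ be the operator of Proposition \ref{key}.

Next we show that $A$ is $s$-Carleson. Fix an arc $I$. If $a_{n,k}\in S(I)$, then $z_n\in S(I)$. The numbers $1-|a_{n,k}|$ increase geometrically with $k$, and
$$1-|a_{n,k}|\le e^k(1-|z_n|)\le(1-|z_n|)^{1-\eta}.$$
Therefore
\begin{equation}\label{onen}
\sum_{k:\,a_{n,k}\in S(I)}(1-|a_{n,k}|)^s\lesssim\min\big(|I|^s,(1-|z_n|)^{s(1-\eta)}\big).
\end{equation}
Call $z_n\in S(I)$ \textit{shallow} if $1-|z_n|\ge|I|^{1+\theta}$. A shallow point is within distance $\theta\log(1/|I|)+\log2$ of the inner side of $S(I)$. Thus two distinct shallow points satisfy
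$$\epsilon\log(1/|I|)\le\beta(z_n,z_j)\le2\theta\log(1/|I|)+C$$
with an absolute constant $C$. As $2\theta=\epsilon/2$, this bounds $|I|$ from below and confines the shallow points to a fixed compact set. In every case, then, there are boundedly many shallow points. By \eqref{onen}, they contribute at most a constant times $|I|^s$.

By \eqref{onen}, (C$_\alpha$) and \eqref{eta}, the other points contribute at most a constant times
$$|I|^{(1+\theta)(s(1-\eta)-\alpha)}\sum_{z_n\in S(I)}(1-|z_n|)^\alpha\lesssim|I|^s .$$
So $A$ is $s$-Carleson.

Finally, let $f=\Lambda w$ with $\|w\|_\infty\le1$. By \eqref{deriv} with $m=1$, the Cauchy--Schwarz inequality and \eqref{FRsum},
$$(1-|z|)^2|f'(z)|^2\lesssim G_1(z)^2\lesssim\sum_{a\in A}c_a^2K_{2,1}(a,z).$$
Hence, for every arc $I$,
$$\int_{S(I)}|f'|^2(1-|z|)^s\,dA\lesssim\sum_{a\in A}c_a^2J_a,\qquad J_a=(1-|a|)^2\int_{S(I)}\frac{(1-|z|)^{s-1}}{|1-\bar az|^3}\,dA(z).$$
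Let $I_j$ be the arc concentric with $I$ of length $\min(1,2^j|I|)$, and write $H=\log(e/|I|)$. By \eqref{ca}, $c_a\lesssim(j+1)/H$ for $a\in S(I_j)$.

Estimate \eqref{FR}, applied to $K_{2-s,1+s}$, gives $J_a\lesssim(1-|a|)^s$. Since $A$ is $s$-Carleson,
$$\sum_{a\in A\cap S(I_1)}c_a^2J_a\lesssim\frac{|I|^s}{H^2}.$$
Now let $a\in S(I_{j+1})\setminus S(I_j)$ with $j\ge1$. Then $|1-\bar az|\gtrsim2^j|I|$ for $z\in S(I)$, and so
$$J_a\lesssim\frac{(1-|a|)^2|I|^{1+s}}{(2^j|I|)^3}.$$
The $s$-Carleson condition also gives $\sum_{a\in A\cap S(I_{j+1})}(1-|a|)^2\lesssim(2^j|I|)^2$. The points of $A$ in $S(I_{j+1})\setminus S(I_j)$ therefore contribute at most a constant times
$$(j+2)^2\,2^{-j}\,\frac{|I|^s}{H^2}.$$
Summing over $j$ yields $[f]_s\lesssim1$. By Theorem \ref{multchar}, $\Lambda$ maps $\ell^\infty$ boundedly into $\Mult(Q_s)$, and Lemma \ref{finite} completes the proof.
\end{proof}

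The following example shows that (WS) alone is not sufficient for any $s<1$.

\begin{exmp}
Fix $0<\gamma<1$. For each $k\in\{2,4,8,\dots\}$, place $\lfloor e^{\gamma k}\rfloor$ equally spaced points on the circle $1-|z|=e^{-k}$. The distance between two points on this circle is at least $2(1-\gamma)k-C$. Their distance to each of the other circles is at least $k/2$. So the sequence satisfies (WS).

A box $S(I)$ contains at most $1+|I|e^{\gamma k}$ of the points on the circle indexed by $k$. It follows that the sequence is $\alpha$-Carleson for $\alpha>\gamma$. For $\alpha\le\gamma$, the sum $\sum(1-|z_n|)^\alpha$ diverges. By Theorem \ref{mult}, the sequence is interpolating for $\Mult(Q_s)$ if and only if $s>\gamma$. In particular, the classes of interpolating sequences for $\Mult(Q_s)$ increase strictly with $s$ on $(0,1]$, and they are all equal for $s\ge1$.
\end{exmp}

\begin{thebibliography}{99}

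\bibitem{AHMR} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \textit{Interpolating sequences in spaces with the complete Pick property}, Int. Math. Res. Not. IMRN (2019), no. 12, 3832--3854.

\bibitem{ARSmemoir} N. Arcozzi, R. Rochberg and E. Sawyer, \textit{Carleson measures and interpolating sequences for Besov spaces on complex balls}, Mem. Amer. Math. Soc. 182 (2006), no. 859.

\bibitem{ARSonto} N. Arcozzi, R. Rochberg and E. Sawyer, \textit{Onto interpolating sequences for the Dirichlet space}, arXiv:1605.02730.

\bibitem{Axler} S. Axler, \textit{Interpolation by multipliers of the Dirichlet space}, Quart. J. Math. Oxford Ser. (2) 43 (1992), 409--419.

\bibitem{Bishop} C. J. Bishop, \textit{Interpolating sequences for the Dirichlet space and its multipliers}, preprint, 1994.

\bibitem{Boe} B. B{\o}e, \textit{Interpolating sequences for Besov spaces}, J. Funct. Anal. 192 (2002), 319--341.

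\bibitem{BS} L. Brown and A. L. Shields, \textit{Multipliers and cyclic vectors in the Bloch space}, Michigan Math. J. 38 (1991), 141--146.

\bibitem{Carleson} L. Carleson, \textit{An interpolation problem for bounded analytic functions}, Amer. J. Math. 80 (1958), 921--930.

\bibitem{Chalmoukis} N. Chalmoukis, \textit{Onto interpolation for the Dirichlet space and for $H_1(\mathbb{D})$}, arXiv:1807.08193.

\bibitem{Drury} S. W. Drury, \textit{Sur les ensembles de Sidon}, C. R. Acad. Sci. Paris S\'er. A 271 (1970), 162--163.

\bibitem{Jones} P. W. Jones, \textit{$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane}, Acta Math. 150 (1983), 137--152.

\bibitem{MS} D. E. Marshall and C. Sundberg, \textit{Interpolating sequences for the multipliers of the Dirichlet space}, preprint, 1994.

\bibitem{NX} A. Nicolau and J. Xiao, \textit{Bounded functions in M\"obius invariant Dirichlet spaces}, J. Funct. Anal. 150 (1997), 383--425.

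\bibitem{OF} J. M. Ortega and J. F\`abrega, \textit{Pointwise multipliers and corona type decomposition in $BMOA$}, Ann. Inst. Fourier (Grenoble) 46 (1996), 111--137.

\bibitem{PP} J. Pau and J. \'A. Pel\'aez, \textit{Multipliers of M\"obius invariant $Q_s$ spaces}, Math. Z. 261 (2009), 545--555.

\bibitem{QY} R. Qian and F. Ye, \textit{Interpolating sequences for some subsets of analytic Besov type spaces}, arXiv:2108.09701.

\bibitem{ShapiroShields} H. S. Shapiro and A. L. Shields, \textit{On the zeros of functions with finite Dirichlet integral and some related function spaces}, Math. Z. 80 (1962), 217--229.

\bibitem{Stegenga} D. A. Stegenga, \textit{Bounded Toeplitz operators on $H^1$ and applications of the duality between $H^1$ and the functions of bounded mean oscillation}, Amer. J. Math. 98 (1976), 573--589.

\bibitem{SW} C. Sundberg and T. H. Wolff, \textit{Interpolating sequences for $QA_B$}, Trans. Amer. Math. Soc. 276 (1983), 551--581.

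\bibitem{XiaoBook} J. Xiao, \textit{Holomorphic $Q$ Classes}, Lecture Notes in Math. 1767, Springer, 2001.

\bibitem{XiaoAdv} J. Xiao, \textit{The $Q_p$ Carleson measure problem}, Adv. Math. 217 (2008), 2075--2088.

\bibitem{YT} C. Yuan and C. Tong, \textit{On analytic Campanato and related $F(p,q,s)$ spaces}, Complex Anal. Oper. Theory 12 (2018), 1845--1875.

\bibitem{Zhu} K. Zhu, \textit{Spaces of Holomorphic Functions in the Unit Ball}, Grad. Texts in Math. 226, Springer, 2005.

\end{thebibliography}

\end{document}
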